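\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithm,algpseudocode}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{claim}[theorem]{Claim}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator*{\E}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\wh}{\widehat}
\newcommand{\supp}{\mathsf{supp}}
\newcommand{\poly}{\mathsf{poly}}
\newcommand{\spn}{\mathsf{span}}
\newcommand{\cost}{\mathsf{cost}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

\title{A short proof of Fourier-sparse reconstruction under random outliers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We revisit the task of recovering a function with $k$ non-zero Fourier coefficients from an oracle whose answers are arbitrary with probability $\rho<1/2$ and accurate to within $\eps$ otherwise. Chen and De solved it in polynomial time, with $\tilde O(k^2n)$ queries on the cube $\{0,1\}^n$ and $\tilde O(k^2\log F)$ well-separated queries on the torus with bandlimit $F$.

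We prove both results by one short, self-contained argument. The algorithm solves the same penalized $\ell_1$ regression on each member of a growing sequence of subgroups. Its analysis rests on convexity, the triangle inequality and Markov's inequality. It needs no chaining or covering numbers, no guess of the total noise, and no phase estimation.
\end{abstract}

\section{Introduction}

Suppose that we may query an unknown function $f$, and know only that it is a linear combination of $k$ Fourier characters. How quickly can we find the characters and their coefficients? We ask this on two domains: the Boolean cube $\{0,1\}^n$, and the torus $[0,1)$ with integer frequencies in $[-F,F]$. When the answers are exact or have small $\ell_2$ error, time $\poly(k,n)$ suffices on the cube \cite{GL89,KM93} and time $\poly(k,\log F)$ on the torus \cite{GGI02}.

\subsection*{Robust recovery problems}

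Chen and De \cite{CD20} studied this question when almost half of the answers may be wrong by any amount.

\begin{definition}
Under \emph{$(\rho,\eps)$ random outlier noise}, each query is declared an \emph{outlier} with probability $\rho$ and an \emph{inlier} otherwise. These hidden labels are independent of each other and of the query points. The answer $y$ to an inlier query $x$ satisfies $|y-f(x)|\le\eps$. Subject to this, an adversary chooses all the answers.
\end{definition}

Our queries are non-adaptive, and the adversary may see all query points and all labels before answering.

\paragraph{Our results.}
We give a simpler proof of the main results of Chen and De \cite[Theorems 5.1 and 6.1]{CD20}, which we state together.

\begin{theorem}[Informal version of Theorem~\ref{thm:main}]\label{thm:informal}
Fix $\rho<1/2$, and let $L=n$ on the cube and $L\approx\log F$ on the torus. Suppose $f$ has at most $k$ non-zero Fourier coefficients, each of modulus at least $\eta$. Under $(\rho,\eps)$ random outlier noise with $\eps/\eta$ below a small constant, $\tilde O(k^2L)$ queries and $\poly(k,L)$ time suffice to find, with probability $0.99$, a function $g$ with
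\[
\supp(\wh g)=\supp(\wh f)\quad\text{and}\quad \E_x|g(x)-f(x)|=O(\eps).
\]
On the torus, the query points are $1/\poly(k,L)$ apart with high probability.
\end{theorem}

As Chen and De explain, the separation matters: an algorithm allowed to use very close points could discard the outliers by taking local medians. On the cube, likewise, our proof does not rely on repeating queries (Remark~\ref{rem:persistent}). The additional results of \cite{CD20} on adversarially placed outliers concern a different model and are not treated here.

\paragraph{Our techniques.}
Like \cite{CD20}, we combine a linear program with a reduction to a small domain. The proof is shorter for three reasons.
\begin{enumerate}
\item The program in \cite{CD20} needs an estimate of the total noise. That algorithm tries a grid of estimates, truncates and refits each solution, and selects among them using a further lemma about the best $k$-sparse fit. We move the $\ell_1$ norm of the spectrum into a penalty with the fixed weight $\delta/(3k)$, where $\rho=1/2-\delta$. All of these steps disappear.
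\item The analysis in \cite{CD20} uses a multiplicative $\ell_1$ concentration bound over a cone of nearly sparse functions. It is proved by Gaussianization, Maurey's empirical method, Dudley's integral and McDiarmid's inequality. We need only a one-sided additive bound, whose error the penalty cancels exactly. We prove it directly from convexity.
\item To locate the frequencies, \cite{CD20} compares signs of shifted, filtered copies of $f$ on the cube, and runs a separate phase-based search on the torus. We enlarge the small domain by a factor of two at a time and call the linear program again. This works in the same way on both domains.
\end{enumerate}

\paragraph{Related work.}
The noise model comes from robust polynomial fitting \cite{AK03,GZ16,KKP17}, where the basis functions are known in advance. The closest work to ours is \cite{CD20}, and we know of no other proof of Theorem~\ref{thm:informal}. Each of our tools has a history; our contribution is the way they are combined.

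Our estimator is $\ell_1$-penalized least absolute deviation, studied in statistics under stochastic noise \cite{WLJ07,BC11,Wan13}. Karmalkar and Price \cite{KP19} analyze a constrained version for Gaussian measurements with adversarial corruptions. Claim~\ref{clm:dev} is an instance of symmetrization followed by the Ledoux--Talagrand contraction principle \cite[Theorem 4.12]{LT91}, a standard route to bounds for penalized estimators \cite{vdG08,BC11}. For the absolute value function the two steps collapse to a few lines, which we give in full.

Extending and pruning a list of candidates goes back to Zippel's sparse interpolation \cite{Zip79} and the prefix search of \cite{GL89,KM93}. The version nearest to ours is the sparse FFT of Plonka, Wannenwetsch, Cuyt and Lee \cite{PWCL18}, which doubles the length at each step and assumes that aliased coefficients do not cancel. Cheraghchi and Lyu \cite{CL26} recently used a chain of subgroups for recovery under $\ell_2$ noise. We prevent cancellation by starting from a random subspace or a random prime, the standard hashing that \cite{CD20} also uses.

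\paragraph{Organization.}
Section~\ref{sec:overview} outlines the argument and Section~\ref{sec:prelim} fixes notation. Section~\ref{sec:lp} analyzes the linear program. Section~\ref{sec:fft} proves the main theorem.

\section{Proof Overview}\label{sec:overview}

\paragraph{Decoding from a list of candidates.}
Take real-valued functions and $\eps=0$ for this sketch, and suppose we have a list $T$ containing the characters of $f$. Query $m$ random points $x_i$, and set $s_i=1$ for inliers and $s_i=-1$ for outliers. Replacing $f$ by $f+h$ raises the mean absolute residual by at least $\frac1m\sum_i s_i|h(x_i)|$. Once $m$ is of order $\lambda^{-2}\log|T|$, this is at least
\[
2\delta\,\E|h|-\lambda\|\wh h\|_1
\]
for all $h\in\spn(T)$ at once. No Fourier coefficient of $h$ exceeds $\E|h|$, so the same replacement raises the penalty $\lambda\|\wh f\|_1$ by at least
\[
\lambda\|\wh h\|_1-2k\lambda\,\E|h|.
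\]
For $\lambda<\delta/k$ the sum is positive unless $h=0$. Hence $f$ is the unique minimizer.

\paragraph{Keeping the list short.}
The list of all characters is too long for a linear program. However, a random subgroup of polynomial size has few characters, and the $k$ characters of $f$ are likely to stay distinct on it. We decode there first. When the subgroup doubles, each character we have found extends in at most two ways, so the next list has at most $2k$ entries. After $L$ such steps the characters are determined.

\section{Preliminaries}\label{sec:prelim}

\paragraph{Notations.}
For $z\in\mathbb C$ let $|z|_*=|\re z|+|\im z|$. This norm satisfies $|z|\le|z|_*\le\frac32|z|$, and it lets us treat complex data by linear programming. As in \cite{CD20}, we ignore the rounding of real numbers and charge polynomial time for solving a linear program.

\paragraph{Fourier transform.}
The group $G$, its set $\Gamma$ of allowed characters, and the number $L$ are as follows.
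\begin{itemize}
\item \emph{Cube:} $G=\mathbb F_2^n$, $\Gamma=\{x\mapsto(-1)^{\langle\xi,x\rangle}:\xi\in\mathbb F_2^n\}$ and $L=n$.
\item \emph{Torus:} $G=\mathbb R/\mathbb Z$, $\Gamma=\{x\mapsto e^{2\pi\mathbf i\xi x}:\xi\in\mathbb Z,\ |\xi|\le F\}$ and $L=\lceil\log_2(2F+1)\rceil$, where $F\ge1$.
\end{itemize}
Let $H$ be $G$ or a finite subgroup of $G$, with the uniform distribution. Characters of $G$ restrict to characters of $H$. These have modulus $1$, and distinct ones are orthonormal. For a finite set $T$ of characters of $H$ and $h=\sum_{\chi\in T}\wh h(\chi)\chi$ in their complex span, write
\[
\|h\|_H=\E_{x\sim H}|h(x)|\qquad\text{and}\qquad\|\wh h\|_*=\sum_{\chi\in T}|\wh h(\chi)|_* .
\]
Since $\wh h(\chi)=\E_{x\sim H}h(x)\overline{\chi(x)}$, we have
\begin{equation}\label{eq:coef}
|\wh h(\chi)|\le\|h\|_H\qquad\text{for all }\chi\in T.
\end{equation}

\paragraph{A fact about primes.}
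Chebyshev's estimate says that there are $\Omega(x/\log x)$ primes up to $x$. So for all large $B$, the interval $[B,B^2]$ contains at least $B$ primes.

\section{Linear program decoding from a list of characters}\label{sec:lp}

Given a finite set $T$ of characters of $H$ and answers $y_1,\dots,y_m$ at points $x_1,\dots,x_m\in H$, the decoder minimizes
\begin{equation}\label{eq:lp}
\cost(g)=\frac1m\sum_{i=1}^m|g(x_i)-y_i|_*+\lambda\|\wh g\|_*\quad\text{over }g\in\spn(T),\qquad\text{where }\lambda=\frac{\delta}{3k}.
\end{equation}
This is a linear program with $O(m+|T|)$ variables and constraints.

\begin{theorem}\label{thm:lp}
Let $f\in\spn(T)$ have at most $k$ non-zero coefficients. Query $m$ independent uniform points of $H$ under $(\frac12-\delta,\eps)$ random outlier noise. Except with probability $8|T|\exp(-m\delta^2/(288k^2))$ over the points and labels, whatever answers the adversary gives, every minimizer $g$ of \eqref{eq:lp} satisfies
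\[
\|g-f\|_H\le3\eps/\delta .
\]
\end{theorem}

The only probabilistic input is the following claim, which we prove in Section~\ref{sec:dev}.

\begin{claim}\label{clm:dev}
Let $(a_1,s_1),\dots,(a_m,s_m)$ be i.i.d.\ in $[-1,1]^N\times\{\pm1\}$. Put $W_i(v)=s_i|\langle a_i,v\rangle|$ and $\mu(v)=\E W_i(v)$. For any $\tau>0$, except with probability $2Ne^{-m\tau^2/8}$,
\[
\frac1m\sum_{i=1}^mW_i(v)\ge\mu(v)-\tau\|v\|_1\qquad\text{for all }v\in\mathbb R^N .
\]
\end{claim}

\begin{proof}[Proof of Theorem~\ref{thm:lp}]
Let $s_i=1$ if query $i$ is an inlier and $s_i=-1$ otherwise. Then $s_i$ is independent of $x_i$ and has mean $2\delta$. For $h\in\spn(T)$, let $v\in\mathbb R^{2|T|}$ list the real and imaginary parts of its coefficients, so that $\|v\|_1=\|\wh h\|_*$. Both $\re h(x_i)$ and $\im h(x_i)$ are linear forms in $v$ with coefficients in $[-1,1]$. Apply Claim~\ref{clm:dev} to each with $\tau=\lambda/2$, add the results, and use $|z|_*\ge|z|$. Except with the stated probability,
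\begin{equation}\label{eq:good}
\frac1m\sum_{i=1}^ms_i|h(x_i)|_*\ge2\delta\|h\|_H-\lambda\|\wh h\|_*\qquad\text{for all }h\in\spn(T).
\end{equation}
This event does not involve the answers, and the rest of the proof is deterministic.

Let $g\in\spn(T)$ and $h=g-f$. By the triangle inequality,
\begin{equation}\label{eq:loss}
|g(x_i)-y_i|_*-|f(x_i)-y_i|_*\ge s_i|h(x_i)|_*-3\eps .
\end{equation}
Indeed, the left side is always at least $-|h(x_i)|_*$. For an inlier it is at least $|h(x_i)|_*-2|f(x_i)-y_i|_*\ge|h(x_i)|_*-3\eps$.

Next, $|\wh g(\chi)|_*-|\wh f(\chi)|_*$ equals $|\wh h(\chi)|_*$ outside $\supp(\wh f)$ and is at least $-|\wh h(\chi)|_*$ on it. With \eqref{eq:coef} this gives
\begin{equation}\label{eq:pen}
\|\wh g\|_*-\|\wh f\|_*\ge\|\wh h\|_*-2\sum_{\chi\in\supp(\wh f)}|\wh h(\chi)|_*\ge\|\wh h\|_*-3k\|h\|_H .
\end{equation}
Average \eqref{eq:loss} over $i$, apply \eqref{eq:good}, and add $\lambda$ times \eqref{eq:pen}. The terms $\lambda\|\wh h\|_*$ cancel, leaving
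\[
\cost(g)-\cost(f)\ge(2\delta-3k\lambda)\|h\|_H-3\eps=\delta\|h\|_H-3\eps .
\]
For a minimizer $g$ the left side is at most $0$.
\end{proof}

\subsection{Proof of Claim~\ref{clm:dev}}\label{sec:dev}

By homogeneity it suffices to consider $v$ in the unit $\ell_1$ ball $K$. Let $t=\tau/4$, and for continuous $u:K\to\mathbb R$ define
\[
\Phi(u)=\max_{v\in K}e^{t\,u(v)} .
\]
This is a convex function of $u$. Let $A_i(v)=2\langle a_i,v\rangle$, so that $2W_i=s_i|A_i|$, and let $\sigma_1,\dots,\sigma_m$ be fresh independent uniform signs. For every fixed $u$,
\begin{align*}
\E\Phi(u+\mu-W_i)
&\le\tfrac12\Phi(u+2\mu)+\tfrac12\E\Phi(u-2W_i)&&\text{(convexity)}\\
&\le\tfrac12\E\big[\Phi(u+2W_i)+\Phi(u-2W_i)\big]&&\text{(Jensen, as }\mu=\E W_i)\\
&=\tfrac12\E\big[\Phi(u+|A_i|)+\Phi(u-|A_i|)\big]&&(s_i=\pm1)\\
&\le\tfrac12\E\big[\Phi(u+A_i)+\Phi(u-A_i)\big]=\E\Phi(u+\sigma_iA_i).
\end{align*}
The last inequality holds because $\Phi(u+|A_i|)$ equals the larger of the two numbers $\Phi(u\pm A_i)$, while $\Phi(u-|A_i|)$ is at most the smaller.

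Use this to replace $\mu-W_i$ by $\sigma_iA_i$ for $i=1,\dots,m$ in turn, each time conditioning on the other summands and taking $u$ to be their sum. The resulting function is linear in $v$, so its maximum is attained at one of the $2N$ vertices of $K$. Therefore
\[
\E\Phi\Big(\sum_i(\mu-W_i)\Big)\le\E\Phi\Big(\sum_i\sigma_iA_i\Big)\le\sum_{\text{vertices }v}\ \prod_{i=1}^m\E\cosh\big(tA_i(v)\big)\le2Ne^{2t^2m},
\]
where we used $|A_i(v)|\le2$ and $\cosh z\le e^{z^2/2}$. By Markov's inequality, $\max_{v\in K}\sum_i(\mu-W_i)(v)$ exceeds $\tau m$ with probability at most $2Ne^{2t^2m-t\tau m}=2Ne^{-m\tau^2/8}$. \qed

\section{Sparse FFT on the cube and the torus under random outliers}\label{sec:fft}

\begin{theorem}\label{thm:main}
Let $(G,\Gamma,L)$ be the cube or the torus, as in Section~\ref{sec:prelim}. Given $k\ge1$, $\eta>0$ and $0<\delta\le\frac12$, Algorithm~\ref{alg:main} makes
\[
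O\Big(\frac{k^2L}{\delta^2}\log\frac{kL}{\delta}\Big)
\]
non-adaptive queries and runs in time $\poly(k,L,1/\delta)$. Suppose $f\in\spn(\Gamma)$ has at most $k$ non-zero coefficients, each of modulus at least $\eta$, and the oracle has $(\frac12-\delta,\eps)$ random outlier noise with $\eps\le\eta\delta/7$. Then with probability at least $1-\frac1{100k}$ the output $g$ satisfies
\[
\supp(\wh g)=\supp(\wh f)\qquad\text{and}\qquad\E_{x\sim G}|g(x)-f(x)|\le3\eps/\delta,
\]
and, on the torus, any two query points are at distance at least $1/\poly(k,L,1/\delta)$.\footnote{The statement in \cite{CD20} suppresses $\delta$ in the separation. The separation proved there is the reciprocal of a prime larger than $(k\log F/\delta)^{10}$.}
\end{theorem}

By \eqref{eq:coef}, every coefficient of $g$ is then within $3\eps/\delta$ of the true one. For a large absolute constant $C$, set
\[
Q=kL/\delta,\qquad B=\lceil CQ^6\rceil,\qquad m=\lceil900\,k^2\delta^{-2}\ln B\rceil .
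\]
Everything that depends on the domain is in the next claim, which we verify in Section~\ref{sec:chain}.

\begin{claim}\label{clm:chain}
There is a random sequence of subgroups $H_0\subseteq\dots\subseteq H_L\subseteq H_{L+1}=G$, with $H_L$ finite, such that the sets $\Gamma_j=\{\chi|_{H_j}:\chi\in\Gamma\}$ have the following properties.
\begin{enumerate}
\item[(a)] $|\Gamma_0|\le B^2$.
\item[(b)] For $j\le L$, each member of $\Gamma_j$ has at most two extensions in $\Gamma_{j+1}$, and exactly one if $j=L$.
\item[(c)] Any two distinct characters in $\Gamma$ agree on $H_0$ with probability at most $L/B$.
\item[(d)] On the torus, a uniform point of any $H_j$ is within distance $1/(2B^2)$ of a given point with probability at most $1/B$.
\end{enumerate}
Drawing the sequence, sampling from $H_j$, listing $\Gamma_0$ and listing extensions take time $\poly(B,L)$.
\end{claim}

\begin{algorithm}[H]
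\caption{Decoding along a sequence of subgroups}\label{alg:main}
\begin{algorithmic}[1]
\State Draw $H_0,\dots,H_{L+1}$ as in Claim~\ref{clm:chain}, and query $m$ independent uniform points of each $H_j$.
\State $T_0:=\Gamma_0$
\For{$j=0,\dots,L+1$}
  \State Let $g_j$ minimize \eqref{eq:lp} over $\spn(T_j)$, using the $m$ queries drawn from $H_j$.
  \State \textbf{if} $j=L+1$ \textbf{then return} $g_j$
  \State $S_j:=\{\chi\in T_j:|\wh{g_j}(\chi)|>\eta/2\}$; abort if $|S_j|>k$.
  \State $T_{j+1}:=\{\chi\in\Gamma_{j+1}:\chi|_{H_j}\in S_j\}$
\EndFor
\end{algorithmic}
\end{algorithm}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The algorithm makes $M=(L+2)m$ queries. By (a) and (b), it solves at most $L+2$ linear programs, each on at most $\max(B^2,2k)=B^2$ characters. This gives the query and time bounds.

By (c), except with probability $k^2L/B$, the characters of $f$ are distinct on $H_0$, and hence on every $H_j$. Fix subgroups for which this holds, and let $S_j^*$ be the set of restrictions of these characters to $H_j$. Then $f|_{H_j}$ has Fourier support $S_j^*$ and the same non-zero coefficients as $f$.

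Let $T_0^*=\Gamma_0$, and let $T_{j+1}^*$ be the set of extensions in $\Gamma_{j+1}$ of members of $S_j^*$. Then $S_j^*\subseteq T_j^*$ and $|T_j^*|\le B^2$. These sets depend only on $f$ and the subgroups, so we may apply Theorem~\ref{thm:lp} to $f|_{H_j}$ and $T_j^*$. For each $j$ its conclusion fails with probability at most $8B^2\cdot B^{-3}=8/B$. Suppose it holds for all $j$.

We show by induction that $T_j=T_j^*$, which is true for $j=0$. If $T_j=T_j^*$, then
\begin{equation}\label{eq:step}
\|g_j-f\|_{H_j}\le3\eps/\delta<\eta/2 .
\end{equation}
By \eqref{eq:coef}, the coefficients of $g_j$ of modulus above $\eta/2$ are exactly those in $S_j^*$. For $j\le L$ this gives $S_j=S_j^*$, so the algorithm does not abort and $T_{j+1}=T_{j+1}^*$. At the last level, $T_{L+1}^*=\supp(\wh f)$ by (b). Thus $g=g_{L+1}$ has exactly this support, and \eqref{eq:step} is the required error bound on $H_{L+1}=G$.

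On the torus, (d) shows that all query points are $1/(2B^2)$ apart, except with probability $M^2/B$. Since $M=O(Q^2\log B)$ and $\log^2B=O(B^{1/6})$, the total failure probability is at most
\[
\frac{k^2L+8(L+2)+M^2}{B}=O\big(Q^4B^{-5/6}\big)=O\big(C^{-5/6}/Q\big).
\]
This is below $1/(100k)$ when $C$ is large.
\end{proof}

\subsection{Proof of Claim~\ref{clm:chain}}\label{sec:chain}

\paragraph{The Boolean cube.}
Let $\ell=\lceil\log_2B\rceil$ and draw independent uniform vectors $b_1,\dots,b_\ell\in\mathbb F_2^n$. For $0\le j\le n$, let $H_j$ be spanned by $b_1,\dots,b_\ell$ and the first $j$ standard basis vectors. A character of $H_j$ is determined by its values $\pm1$ on these generators. This gives (a), as $2^\ell\le B^2$, and (b), as $H_n=G$. Two distinct characters agree at a uniform point with probability $1/2$, so they agree on $H_0$ with probability $2^{-\ell}\le1/B$, proving (c). To list $\Gamma_0$ or the extensions of a character, try each candidate pattern of values on the generators and solve for a frequency $\xi$ by Gaussian elimination over $\mathbb F_2$. To sample from $H_j$, add a random subset of the generators.

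\paragraph{The torus.}
List the primes in $[B,B^2]$ and choose one of them, $p$, uniformly. For $0\le j\le L$, let $H_j$ consist of the multiples of $1/(2^jp)$. Two frequencies give the same character of $H_j$ exactly when they are congruent modulo $2^jp$. Thus $\Gamma_j$ is the set of residue classes modulo $2^jp$ that meet $[-F,F]$, and listing and sampling are integer arithmetic. This gives (a), as $p\le B^2$, and (b), as $2^L>2F$. The difference of two distinct frequencies has absolute value below $2^L$, so it has at most $L$ prime factors. There are at least $B$ choices for $p$, proving (c). Finally, the uniform distribution on any $H_j$ is invariant under translation by $1/p$. An arc of length $1/B^2<1/p$ has $p$ disjoint such translates, so it has probability at most $1/p\le1/B$, proving (d). \qed

\begin{remark}[Outliers attached to points]\label{rem:persistent}
One may instead label each \emph{point} once and for all, so that repeating a query is useless. The two models give the same distribution of labels when the query points are distinct. On the torus, distinctness follows from the separation. On the cube, suppose $n\ge2\ell$, where $\ell=O(\log(kn/\delta))$. Then $b_1,\dots,b_\ell$ are linearly independent except with probability $2^{\ell-n}\le1/B$, and in that case every $H_j$ has at least $B$ elements. Some query is therefore repeated with probability at most $\big(1+\binom M2\big)/B\le M^2/B$, which the proof already allows for. So Theorem~\ref{thm:main} also holds in this model, on the torus and on every cube with $n\ge2\ell$. Here some lower bound on $n$ is necessary: for $k=2^n$, the two functions $\pm2^n\eta\cdot1_{x=0}$ cannot be told apart when $0$ is an outlier.
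\end{remark}

\begin{thebibliography}{PWCL18}

\bibitem[AK03]{AK03}
S.~Arora and S.~Khot. Fitting algebraic curves to noisy data. \emph{J. Comput. Syst. Sci.}, 67(2), 2003.

\bibitem[BC11]{BC11}
A.~Belloni and V.~Chernozhukov. $\ell_1$-penalized quantile regression in high-dimensional sparse models. \emph{Ann. Statist.}, 39(1):82--130, 2011.

\bibitem[CD20]{CD20}
X.~Chen and A.~De. Reconstruction under outliers for Fourier-sparse functions. In \emph{SODA}, 2020. arXiv:1907.04274.

\bibitem[CL26]{CL26}
M.~Cheraghchi and J.~Lyu. A nonadaptive sparse Fourier transform in every dimension. arXiv:2611.25334, 2026.

\bibitem[GGI+02]{GGI02}
A.~Gilbert, S.~Guha, P.~Indyk, S.~Muthukrishnan, and M.~Strauss. Near-optimal sparse Fourier representations via sampling. In \emph{STOC}, 2002.

\bibitem[GL89]{GL89}
O.~Goldreich and L.~Levin. A hard-core predicate for all one-way functions. In \emph{STOC}, 1989.

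\bibitem[GZ16]{GZ16}
V.~Guruswami and D.~Zuckerman. Robust Fourier and polynomial curve fitting. In \emph{FOCS}, 2016.

\bibitem[KKP17]{KKP17}
D.~Kane, S.~Karmalkar, and E.~Price. Robust polynomial regression up to the information theoretic limit. In \emph{FOCS}, 2017.

\bibitem[KM93]{KM93}
E.~Kushilevitz and Y.~Mansour. Learning decision trees using the Fourier spectrum. \emph{SIAM J. Comput.}, 22(6), 1993.

\bibitem[KP19]{KP19}
S.~Karmalkar and E.~Price. Compressed sensing with adversarial sparse noise via L1 regression. In \emph{SOSA}, 2019. arXiv:1809.08055.

\bibitem[LT91]{LT91}
M.~Ledoux and M.~Talagrand. \emph{Probability in Banach Spaces}. Springer, 1991.

\bibitem[PWCL18]{PWCL18}
G.~Plonka, K.~Wannenwetsch, A.~Cuyt, and W.-s.~Lee. Deterministic sparse FFT for $M$-sparse vectors. \emph{Numer. Algorithms}, 78(1):133--159, 2018.

\bibitem[vdG08]{vdG08}
S.~van de Geer. High-dimensional generalized linear models and the lasso. \emph{Ann. Statist.}, 36(2), 2008. arXiv:0804.0703.

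\bibitem[Wan13]{Wan13}
L.~Wang. The $L_1$ penalized LAD estimator for high dimensional linear regression. \emph{J. Multivariate Anal.}, 120, 2013. arXiv:1202.6347.

\bibitem[WLJ07]{WLJ07}
H.~Wang, G.~Li, and G.~Jiang. Robust regression shrinkage and consistent variable selection through the LAD-Lasso. \emph{J. Bus. Econom. Statist.}, 25(3), 2007.

\bibitem[Zip79]{Zip79}
R.~Zippel. Probabilistic algorithms for sparse polynomials. In \emph{EUROSAM}, 1979.

\end{thebibliography}

\end{document}
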